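\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\TC}{\mathrm{TC}}
\newcommand{\gen}{\operatorname{genus}}
\newcommand{\sgen}{\operatorname{genus}^{\mathrm{st}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\title{Symmetric and symmetrized topological complexity\\ of graphs and manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The symmetric topological complexity $\TC^S$ of Farber and Grant exceeds the
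homotopy invariant $\TC^\Sigma$ of Basabe, Gonz\'alez, Rudyak and Tamaki by at
most one. It has been an open question whether the two numbers can differ for a
non-contractible space. We show that they can. We compute $\TC^S$ for all finite
graphs, and find that a graph other than a tree separates the two numbers exactly
when it is non-planar or has two disjoint cycles. For closed manifolds, in
contrast, Poincar\'e duality forces equality throughout a stable range. The same
argument shows that $\TC^S$ often increases when a closed manifold is multiplied
by a disc.
\end{abstract}

\section{Main results}\label{mainsec}
A motion planner is symmetric if the route it prescribes from $y$ to $x$ is the
route from $x$ to $y$, traversed backwards. Two numbers measure the cost of this
requirement. The first, due to Farber and Grant~\cite{FG}, spends one rule on the
pairs with $x=y$, and treats the remaining pairs separately. The second, due to
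Basabe, Gonz\'alez, Rudyak and Tamaki~\cite{BGRT}, treats all pairs alike. This
paper decides whether the separate rule can be wasteful. We begin by fixing
notation.

\medskip
Spaces called $X$ are compact connected polyhedra. For a fibration $p$, we write
$\gen(p)$ for its Schwarz genus~\cite{Sch}, the least size of an open cover of the
base by domains of local sections. Let $\ev\colon X^{[0,1]}\to X\times X$ send a
path to its pair of ends. This map commutes with the involutions given by
reversal of paths and by exchange of factors.

\begin{definition}
The topological complexity of $X$ is $\TC(X)=\gen(\ev)-1$ (see~\cite{Far}). The
\emph{symmetrized} topological complexity $\TC^\Sigma(X)$ is the least $s$ such
that $X\times X$ is a union of $s+1$ invariant open sets, each carrying an
equivariant section of $\ev$.
\end{definition}

Let $F(X,2)$ be the complement of the diagonal in $X\times X$, and let $B(X,2)$ be
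its orbit space. We denote by $\ev_1$ the restriction of $\ev$ over $F(X,2)$, and
by $\ev_2$ the fibration over $B(X,2)$ obtained from $\ev_1$ by passing to orbits.

\begin{definition}
The \emph{symmetric} topological complexity of $X$ is $\TC^S(X)=\gen(\ev_2)$.
\end{definition}

We have normalized as in~\cite{BGRT,Gon,Gra}, so our numbers are one less than
those in~\cite{Far,FG}. By~\cite[Propositions~4.2 and~4.7]{BGRT}, $\TC^\Sigma$ is
a homotopy invariant, and
\begin{equation}\label{sandwich}
\TC^\Sigma(X)\le \TC^S(X)\le \TC^\Sigma(X)+1.
\end{equation}
For trivial reasons, the upper value occurs when $X$ is contractible and has more
than one point. Whether it occurs for any other space was left open
in~\cite{BGRT}, and the question was taken up by Grant~\cite{Gra} and
Gonz\'alez~\cite{Gon}. Those papers establish or record the equality
$\TC^S=\TC^\Sigma$ for spheres, simply connected closed symplectic manifolds,
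real projective spaces of dimension a power of~$2$, and closed surfaces other than
the torus. As places to look for an inequality, Grant proposed $2$-connected
manifolds and polyhedra that are not manifolds, while Gonz\'alez proposed the
torus and the remaining projective spaces. Grant also pointed out that contractible
spaces gave the only known failure of homotopy invariance for $\TC^S$.

Our first result answers the question, already in dimension one.

\begin{theorem}\label{graphs}
Let $\Gamma$ be a finite connected graph which is not a tree. Then
$\TC^\Sigma(\Gamma)=2$, while
$$
\TC^S(\Gamma)=\begin{cases}
3,&\text{if $\Gamma$ is non-planar or contains two disjoint cycles;}\\
2,&\text{otherwise.}
\end{cases}
$$
\end{theorem}

For instance, two circles joined by an arc have $\TC^S=3$, and the homotopy
equivalent figure eight has $\TC^S=2$.

Closed manifolds behave quite differently. For a $(c-1)$-connected polyhedron of
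dimension $n$ one has $\TC^\Sigma\le 2n/c$ by~\cite[Theorem~4.2]{Gra}. Our second
result deals with the upper half of this interval. Manifolds are assumed smooth
and connected, of dimension $n\ge1$, and $D^k$ is the closed unit disc in $\R^k$.

\begin{theorem}\label{manifolds}
Let $M$ be a closed $(c-1)$-connected $n$-manifold, $c\ge1$, which embeds in
$\R^k$.
\begin{itemize}
\item[\rm(a)] If $\TC^\Sigma(M)>n/c$, then $\TC^S(M)=\TC^\Sigma(M)$.
\item[\rm(b)] If $\TC^S(M)>n/c+1$, then
\begin{equation}\label{both}
\TC^\Sigma(M)=\TC^S(M)=\TC^S(M\times D^k)-1.
\end{equation}
\end{itemize}
\end{theorem}

Thus $\TC^S$ is a homotopy invariant among the closed manifolds in~(a), and each
manifold in~(b) yields a compact manifold with boundary for which
$\TC^S\neq\TC^\Sigma$. Corollary~\ref{criteria} gives conditions for~(\ref{both})
that require no knowledge of either number. They hold whenever $n<3c$, and for all
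tori and all real projective spaces. We do not know whether a \emph{closed}
manifold outside the range in~(a) can have $\TC^S\neq\TC^\Sigma$.

\medskip
Behind Theorem~\ref{manifolds} is a statement with no restriction on dimensions.
A fibration $p$ has a stable cohomotopy Euler class $e(p)$, recalled in
Section~\ref{mainproof}. We define its \emph{stable genus} by
\begin{equation}\label{stabledef}
\sgen(p)=\min\{s\ge0: e(p)^s=0\}.
\end{equation}

\begin{theorem}\label{duality}
Let $A$ be a non-empty closed submanifold of a closed manifold $W$. Let
$p\colon P\to W$ be a fibration having a section over $A$ that is a homotopy
equivalence $A\to P$. Then
$$\sgen(p|_{W-A})=\sgen(p)-1.$$
\end{theorem}

We prove Theorem~\ref{duality} in Section~\ref{mainproof}. In
Section~\ref{stablerange} we apply it to a finite stage of the Borel construction
on $M\times M$, and deduce Theorem~\ref{manifolds}. Section~\ref{cohomology}
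compares the stable genus with the cohomological estimates of~\cite{FG,Gra}, and
works out examples. Section~\ref{graphsec} contains the proof of
Theorem~\ref{graphs}. It is elementary, and from the intervening sections it uses
only Lemma~\ref{transfer}.

\section{Main proof}\label{mainproof}
The proof of Theorem~\ref{duality} combines Euler classes with Poincar\'e duality,
both with coefficients in parametrized spectra. This is the framework of the
intersection theory of Klein and Williams~\cite{KW}, which recasts that of Hatcher
and Quinn~\cite{HQ}. General references are~\cite{CJ,MS}. All base spaces below
are manifolds.

\medskip
For a parametrized spectrum $\G$ over $Y$, let $H^0(Y;\G)$ be the group of homotopy
classes of its sections, and let $H_0(Y;\G)$ be $\pi_0$ of its homotopy colimit.
Smash products are taken fiberwise, and $\Sph$ is the constant sphere spectrum.
Thus $H^0(Y;\G)=[\Sph,\G]$.

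A fibration $p\colon P\to Y$ determines a parametrized spectrum $\Sph[P]$, whose
fiber at $y$ is the suspension spectrum of $p^{-1}(y)_+$. Collapsing the fibers of
$p$ gives the map $\epsilon$ in a cofiber sequence
\begin{equation}\label{cofiber}
\Sph[P]\stackrel{\epsilon}{\longrightarrow}\Sph
\stackrel{e(p)}{\longrightarrow}\E .
\end{equation}
This defines the Euler class $e(p)\in H^0(Y;\E)$, which is natural under
pull-back. For any $\G$ there are canonical isomorphisms
\begin{equation}\label{projection}
[\Sph[P],\G]\cong H^0(P;p^*\G),\qquad H_0(Y;\Sph[P]\wedge\G)\cong H_0(P;p^*\G),
\end{equation}
under which $\epsilon$ induces $p^*$ and $p_*$, respectively.

The unreduced suspension of a join is the smash product of the unreduced
suspensions. Hence the $s$-fold fiberwise join of $p$ has Euler class
$e(p)^s\in H^0(Y;\E^{\wedge s})$. By~\cite[Theorem~3]{Sch}, this join has a section
if and only if $\gen(p)\le s$. A section splits the corresponding map $\epsilon$,
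and so kills the Euler class. Therefore
\begin{equation}\label{stableless}
\sgen(p)\le\gen(p).
\end{equation}

We use Poincar\'e duality in the following form (see~\cite[Chapters~18
and~19]{MS} and~\cite{KW}). For a compact manifold $N$ with tangent bundle $\tau$,
there is an isomorphism
\begin{equation}\label{PD}
H^0(N,\partial N;\G)\cong H_0(N;\G\wedge S^{-\tau}).
\end{equation}
If $N$ is a codimension zero submanifold of a closed manifold $W$, then extension
by zero on the left corresponds to the map induced by $N\subset W$ on the right.

\begin{proposition}\label{support}
In the situation of Theorem~\ref{duality}, let $\F$ be any parametrized spectrum
over $W$. Every class in $H^0(W;\Sph[P]\wedge\F)$ restricts to zero on $W-A$.
\end{proposition}

\begin{proof}
Let $N$ be a closed tubular neighborhood of $A$. Put $\G=\Sph[P]\wedge\F$ and
$\G'=\G\wedge S^{-\tau}$. Since $W-A$ deformation retracts onto the complement of
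the interior of $N$, it is enough to show that extension by zero,
$H^0(N,\partial N;\G)\to H^0(W;\G)$, is onto. By~(\ref{PD}), this amounts to the
surjectivity of $H_0(N;\G')\to H_0(W;\G')$.

The maps $A\to N$ and $A\to P$ are homotopy equivalences commuting with the maps to
$W$. In view of~(\ref{projection}), the homomorphism in question is therefore
obtained by applying $H_0(W;-)$ to
$$
\epsilon\wedge1\colon\ \Sph[P]\wedge\Sph[P]\wedge\F\wedge S^{-\tau}
\longrightarrow \Sph[P]\wedge\F\wedge S^{-\tau}.
$$
Now $\Sph[P]\wedge\Sph[P]\simeq\Sph[P\times_WP]$, and $\epsilon\wedge 1$ is induced
by the second projection $P\times_WP\to P$. The diagonal $P\to P\times_WP$ provides
a right inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{duality}]
Write $e=e(p)$, and fix $s\ge0$. We show that $e^{s+1}$ vanishes on $W$ if and only
if $e^s$ vanishes on $W-A$. Smashing~(\ref{cofiber}) with $\E^{\wedge s}$ gives an
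exact sequence
$$
H^0(W;\Sph[P]\wedge\E^{\wedge s})\longrightarrow H^0(W;\E^{\wedge s})
\stackrel{e\,\cdot}{\longrightarrow}H^0(W;\E^{\wedge(s+1)}).
$$
If $e^{s+1}=0$, then $e^s$ comes from the group on the left. It then vanishes on
$W-A$ by Proposition~\ref{support}.

Conversely, $p$ has a section over an open tubular neighborhood $U$ of $A$, so $e$
lifts to the cohomology of $(W,U)$. If $e^s$ lifts to the cohomology of $(W,W-A)$,
then the product $e^{s+1}$ lifts to the cohomology of $(W,W)$, which is zero.
\end{proof}

\section{The stable range}\label{stablerange}
To return from the stable genus to the genus, we use a standard consequence of the
Freudenthal suspension theorem (see~\cite[Section~3]{KW} and~\cite{CJ}).

\begin{theorem}\label{freudenthal}
Suppose that a fibration has $r$-connected fibers, $r\ge0$, and that its base has
the homotopy type of a finite complex of dimension at most $2r+1$. If its Euler
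class vanishes, then it has a section.\qed
\end{theorem}

For a closed manifold $M$ we abbreviate $h(M)=\sgen(\ev_2)$.

\begin{proposition}\label{destabilize}
Let $M$ be a closed $(c-1)$-connected $n$-manifold. If $s$ is an integer with
$s\ge h(M)$ and $s>n/c$, then $\TC^S(M)\le s$.
\end{proposition}

\begin{proof}
The space $B(M,2)$ is the interior of a compact connected $2n$-manifold with
non-empty boundary. So it has the homotopy type of a finite complex of dimension at
most $2n-1$. The fiber of $\ev_2$ has the homotopy type of $\Omega M$, and the
$s$-fold join of this space is $(sc-2)$-connected. Since $sc\ge n+1$, we have
$2n-1\le 2(sc-2)+1$. The $s$-fold fiberwise join of $\ev_2$ has Euler class
$e(\ev_2)^s=0$, and hence has a section by Theorem~\ref{freudenthal}.
\end{proof}

The involution on $M\times M$ is not free, so Theorem~\ref{duality} does not apply
directly to its orbit space. We make the action free by adding a sphere factor.
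Give $S^{k-1}$ the antipodal involution, and consider the fibration
\begin{equation}\label{borel}
p_k\colon X^{[0,1]}\times_{\Z/2}S^{k-1}\longrightarrow
W_k=(X\times X)\times_{\Z/2}S^{k-1}
\end{equation}
induced by $\ev$. A local section of $p_k$ is a continuous rule, defined on an
invariant open subset of $X\times X\times S^{k-1}$, which assigns to $(x,y,v)$ a
path from $x$ to $y$, and to $(y,x,-v)$ the reverse path.

\begin{proposition}\label{upper}
For any $X$ and any $k\ge1$,
$$\gen(p_k)\le\TC^S(X\times D^k)\le\TC^\Sigma(X)+1.$$
\end{proposition}

\begin{proof}
The formula $(x,y,v)\mapsto((x,v),(y,-v))$ defines an equivariant map from
$X\times X\times S^{k-1}$ to $F(X\times D^k,2)$. Pull back a cover of the latter
space by invariant open sets with equivariant sections, and project the resulting
paths to $X$. This proves the first inequality. The second follows
from~(\ref{sandwich}) and the homotopy invariance of $\TC^\Sigma$.
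\end{proof}

\begin{proposition}\label{lower}
If the closed manifold $M$ embeds in $\R^k$, then
\begin{equation}\label{chain}
h(M)\le \TC^S(M\times D^k)-1\le\TC^\Sigma(M)\le\TC^S(M).
\end{equation}
\end{proposition}

\begin{proof}
Take $X=M$ in~(\ref{borel}). Then $W_k$ is a closed manifold, and the diagonal of
$M\times M$ gives a closed submanifold $A_k\cong M\times\R\mathrm{P}^{k-1}$.
Constant paths define a section of $p_k$ over $A_k$. This section is a homotopy
equivalence onto the total space, because shrinking a path to its midpoint commutes
with reversal. By Theorem~\ref{duality} and~(\ref{stableless}),
$$\sgen(p_k|_{W_k-A_k})\le\gen(p_k)-1.$$
Regarding $M$ as a subset of $\R^k$, define
$$
j\colon B(M,2)\to W_k-A_k,\qquad j[x,y]=\left[x,\,y,\,\frac{x-y}{|x-y|}\right].
$$
The pull-back of $p_k$ along $j$ is $\ev_2$. Naturality of the Euler class gives
$h(M)\le\gen(p_k)-1$. Now apply Proposition~\ref{upper} and~(\ref{sandwich}).
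\end{proof}

\begin{proof}[Proof of Theorem~\ref{manifolds}]
For~(a), take $s=\TC^\Sigma(M)$ in Proposition~\ref{destabilize}, as~(\ref{chain})
allows. For~(b), the integer $s=\TC^S(M)-1$ exceeds $n/c$, but fails the conclusion
of Proposition~\ref{destabilize}. Thus $h(M)\ge\TC^S(M)$, and all four terms
in~(\ref{chain}) agree.
\end{proof}

\begin{remark}
When $A$ is a point, Theorem~\ref{duality} is a stable version of the formula
$\operatorname{cat}(W-\mathrm{point})=\operatorname{cat}(W)-1$ for
Lusternik--Schnirelmann category. That formula is false in general, by examples of
Iwase~\cite{Iwa} and of Lambrechts, Stanley and Vandembroucq~\cite{LSV}. This
suggests that the hypothesis in Theorem~\ref{manifolds}(a) cannot be removed by a
formal argument.
\end{remark}

\section{Relation to cohomological lower bounds}\label{cohomology}
Grant observed in~\cite{Gra} that the lower bounds for $\TC^S$ obtained
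in~\cite{FG} are also lower bounds for $\TC^\Sigma$, so they cannot separate the
two numbers. Proposition~\ref{lower} shows that, for a closed manifold, the same
is true of every zero-divisor estimate.

Indeed, let $p\colon P\to Y$ be a fibration, and suppose that $u\in H^i(Y;R)$
satisfies $p^*u=0$, where $R$ is a commutative ring. View $u$ as a map from $\Sph$
to a constant Eilenberg--Mac\,Lane spectrum. By~(\ref{cofiber})
and~(\ref{projection}), it factors through $e(p)$. A product of $s$ such classes
then factors through $e(p)^s$, so that
\begin{equation}\label{zerodivisors}
p^*u_1=\cdots=p^*u_s=0\ \text{ and }\ u_1\cdots u_s\ne0
\quad\Longrightarrow\quad\sgen(p)\ge s+1.
\end{equation}
The same argument applies to twisted and generalized cohomology. In this section we
use~(\ref{zerodivisors}) to place familiar manifolds in the stable range.

\subsection{Transfer classes}
Coefficients in this subsection are $\Z/2$. Let $q\colon F(X,2)\to B(X,2)$ be the
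double cover, and $q_!$ its cohomology transfer. For $x\in H^*(X)$ put
$\bar x=x\times1+1\times x$ and $\phi(x)=q_!(x\times 1)$, where restriction to
$F(X,2)$ is understood. Such classes underlie the estimates in~\cite{FG,Gon,Gra}.
We need a version that is not confined to manifolds.

\begin{lemma}\label{transfer}
We have $\ev_2^*\phi(x)=0$. If $Z\subset F(X,2)$ is a compact invariant polyhedron
which is a cycle modulo $2$, then
$$
\bigl\langle\phi(x_1)\cdots\phi(x_\ell),[q(Z)]\bigr\rangle=
\bigl\langle(x_1\times1)\,\bar x_2\cdots\bar x_\ell,[Z]\bigr\rangle .
$$
\end{lemma}

\begin{proof}
Evaluation of a path at $0$ is homotopic to evaluation at $1/2$, and the latter is
invariant under reversal. Thus $\ev_1^*(x\times1)$ is pulled back from the total
space of $\ev_2$. Its transfer, which is $\ev_2^*\phi(x)$, is therefore zero.
Next, $q^*\phi(x)=\bar x$, so the projection formula gives
$\phi(x_1)\cdots\phi(x_\ell)=q_!((x_1\times1)\,\bar x_2\cdots\bar x_\ell)$. Finally,
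the homology transfer takes $[q(Z)]$ to $[Z]$.
\end{proof}

\begin{proposition}\label{cuplength}
If a closed manifold $M$ has mod~$2$ cup-length $\ell$, then $h(M)\ge\ell+1$.
\end{proposition}

\begin{proof}
By Poincar\'e duality there are classes $x_1,\ldots,x_\ell$ of positive degree
whose product is the top class. Choose a coordinate disc $D^n\subset M$ with center
$0$, and let $M_0$ be the complement of its interior. The set
$$
Z=(M_0\times0)\ \cup\ \{((1-t)v,-tv): v\in S^{n-1},\ 0\le t\le1\}\ \cup\
(0\times M_0)
$$
is an invariant copy of a connected sum of two copies of $M$, lying in $F(M,2)$.
Outside the contractible set $D^n\times D^n$, it agrees with
$(M\times0)\cup(0\times M)$. So its class in $M\times M$ is
$[M\times0]+[0\times M]$. The class $(x_1\times1)\,\bar x_2\cdots\bar x_\ell$ takes
the value $1$ on the first summand and $0$ on the second. The result follows from
Lemma~\ref{transfer} and~(\ref{zerodivisors}).
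\end{proof}

\subsection{Manifolds in the stable range}
\begin{corollary}\label{criteria}
Let $M$ be a closed $(c-1)$-connected $n$-manifold which embeds in $\R^k$, and let
$\ell$ be its mod~$2$ cup-length. If $n<c(\ell+1)$, or if $n<3c$, then
$$\TC^\Sigma(M)=\TC^S(M)=\TC^S(M\times D^k)-1.$$
\end{corollary}

\begin{proof}
By Proposition~\ref{destabilize} and~(\ref{chain}), it suffices to show that
$h(M)>n/c$. Under the first hypothesis, this is Proposition~\ref{cuplength}. Taking
$c=n$, we see in particular that the conclusion holds for homotopy spheres. It
remains to prove that $h(M)\ge3$ when $n<3c$ and $M$ is not a homotopy sphere.

If $M$ is not a mod~$2$ homology sphere, then $\ell\ge2$, and
Proposition~\ref{cuplength} applies. Otherwise $n\ge3$, so $c\ge2$, and the integral
cohomology of $M$ has $r$-torsion for some odd prime $r$. If this torsion occurs in
degree $j$, then it occurs in degree $n+1-j$ as well.

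We choose a non-zero class $x\in H^i(M;\Z/r)$, with $i$ even and $0<i<n$, such that
$x^2=0$ in case $2i=n$. For odd $n$, take any non-zero class in whichever of the
degrees $j-1$ and $j$ is even. For even $n$, one of $j$ and $n+1-j$ is even, and we
take the reduction of a generator of an $r$-primary cyclic summand in that degree.
The condition on $x^2$ then holds because $H^n(M;\Z)$ is torsion-free.

Pick $y\in H^{n-i}(M;\Z/r)$ with $xy\ne0$. The component of
$$(x\times1-1\times x)^2\,(y\times1-1\times y)$$
in $H^n\otimes H^i$ is $-2\,xy\times x\neq0$. So $\sgen(\ev)\ge4$
by~(\ref{zerodivisors}). Theorem~\ref{duality}, applied to the diagonal in
$M\times M$, gives $\sgen(\ev_1)\ge3$. As $\ev_1$ is a pull-back of $\ev_2$, we
conclude that $h(M)\ge3$.
\end{proof}

\begin{examples}
The first hypothesis of Corollary~\ref{criteria} holds, with $c=1$, for any product
of circles and real projective spaces. So the candidates proposed in~\cite{Gon} do
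not separate $\TC^S$ from $\TC^\Sigma$, although their products with large discs
do. The second hypothesis covers all closed surfaces, all simply connected closed
manifolds of dimension at most~$5$, and all $2$-connected closed manifolds of
dimension at most~$8$. Since $\TC^\Sigma(S^n)=2$ by~\cite{Gra}, we get
$$\TC^S(S^n)=2\quad\text{and}\quad\TC^S(S^n\times D^{n+1})=3\qquad(n\ge1).$$

Sometimes an interval can replace the large disc. As $p_1=\ev$,
Proposition~\ref{upper} gives $\TC^S(X\times D^1)=\TC^\Sigma(X)+1$ whenever
$\TC(X)=\TC^\Sigma(X)$. For $X=\mathbb{C}\mathrm{P}^m$, the last two numbers equal
$2m$ (see~\cite{Gra}), and so $\TC^S(\mathbb{C}\mathrm{P}^m\times D^1)=2m+1$.
\end{examples}

\section{Graphs}\label{graphsec}
Without Poincar\'e duality, zero-divisors can separate the two complexities. For
graphs they turn out to give the exact value of $\TC^S$. A tree with at least one
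edge has $\TC^\Sigma=0$ and $\TC^S=1$, since one can always move along the unique
arc joining two points. Theorem~\ref{graphs} covers all other finite connected
graphs with an edge.

\medskip
After subdividing, we assume that $\Gamma$ has no loops or multiple edges. Edges are
closed subsets, so disjoint edges or cycles have no vertex in common. Let
$D(\Gamma)\subset\Gamma\times\Gamma$ be the union of all products of two disjoint
closed cells. It is classical that $D(\Gamma)$ is an equivariant deformation retract
of $F(\Gamma,2)$ (see~\cite[Section~1]{BF}). We also need the following
classification from~\cite{Lov}, in which loops and pairs of parallel edges count as
cycles.

\begin{theorem}[Lov\'asz]\label{lovasz}
Let $G$ be a finite multigraph with all degrees at least~$3$ and without two
disjoint cycles. Then one of the following holds:
\begin{itemize}
\item[\rm(i)] some vertex lies on every cycle;
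\item[\rm(ii)] $G$ is a wheel, possibly with multiple spokes;
\item[\rm(iii)] $G=K_5$;
\item[\rm(iv)] $G$ is obtained from $K_{3,m}$, $m\ge0$, by adding any number of
edges between the three vertices of the first class.\qed
\end{itemize}
\end{theorem}

\begin{proposition}\label{three}
If $\Gamma$ is non-planar or contains two disjoint cycles, then
$\TC^S(\Gamma)\ge3$.
\end{proposition}

\begin{proof}
We first find a non-empty invariant mod~$2$ cycle $Z\subset D(\Gamma)$ of
dimension~$2$. If $C$ and $C'$ are disjoint cycles, take
$Z=(C\times C')\cup(C'\times C)$. If $\Gamma$ is non-planar, then by Kuratowski's
theorem it contains a subdivision of $K=K_5$ or $K=K_{3,3}$. Let $Z$ be the union of
the products $E\times E'$, over all ordered pairs of disjoint edges of $K$. This is
a mod~$2$ cycle, because the edges of $K$ disjoint from a given edge form a cycle.

Since $\Gamma\times\Gamma$ has no $3$-cells, $[Z]$ is non-zero in
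$H_2(\Gamma\times\Gamma;\Z/2)$. Hence there are $x,y\in H^1(\Gamma;\Z/2)$ with
$\langle x\times y,[Z]\rangle=1$. As $xy=0$, we have
$(x\times1)\,\bar y=x\times y$. By Lemma~\ref{transfer}, $\phi(x)$ and $\phi(y)$ lie
in the kernel of $\ev_2^*$ and have non-zero product. Schwarz's cup-length
bound~\cite{Sch} gives $\gen(\ev_2)\ge3$.
\end{proof}

\begin{proposition}\label{two}
If $\Gamma$ is planar and does not contain two disjoint cycles, then $D(\Gamma)$
collapses equivariantly to a complex of dimension at most~$1$.
\end{proposition}

\begin{proof}
A square $e\times f$ of $D(\Gamma)$ is disjoint from its mirror image $f\times e$.
So if one of them has a free side, we may collapse both at once. Do this for as long
as possible, and suppose that some squares remain.

For an edge $e$, let $Z_e$ be the subgraph formed by the edges $f$ for which
$e\times f$ remains. Then $Z_e$ is disjoint from $e$, and $f\subset Z_e$ if and only
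if $e\subset Z_f$. Since no remaining square has a free side, $Z_e$ has no vertex of
degree~$1$. In particular, it contains a cycle whenever it is non-empty.

Let $\Gamma'$ be the union of all the $Z_e$. By symmetry, its edges are exactly
those $e$ with $Z_e\ne\varnothing$. It has no vertex of degree~$1$. Each of its
components thus contains a cycle, and so $\Gamma'$ is connected.

Suppose that $e$ and $e'$ are the two edges of $\Gamma'$ at a vertex of degree~$2$
in $\Gamma'$. Each $Z_f$ contains both of them or neither, and hence
$Z_e=Z_{e'}$. If $\Gamma'$ were a circle, all the non-empty $Z_e$ would equal
$\Gamma'$, contradicting $Z_e\cap e=\varnothing$. We may therefore suppress the
vertices of degree~$2$ in $\Gamma'$. The result is a planar multigraph $G$ which
satisfies the hypotheses of Theorem~\ref{lovasz}. Since $Z_e$ is constant as $e$
runs along an edge of $G$,
\begin{equation}\label{avoid}
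\text{every edge of $G$ is disjoint from some cycle of $G$.}
\end{equation}

In case~(i), an edge at the distinguished vertex violates~(\ref{avoid}). In
case~(ii), so does any spoke. Case~(iii) is excluded by planarity. In case~(iv),
deleting the ends of an added edge leaves a tree, so~(\ref{avoid}) shows that no
edge was added. Then $G=K_{3,m}$. The degree condition forces $m\ge3$, which again
contradicts planarity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{graphs}]
We have $\TC^\Sigma(\Gamma)\le2$ by~\cite[Theorem~4.2]{Gra}. The graph $\Gamma$
retracts onto a circle. Restricting equivariant local sections to the circle, and
composing with the retraction, shows that $\TC^\Sigma(\Gamma)\ge\TC^\Sigma(S^1)$. The
last number is $2$ by~\cite{Dav,Gra}. Thus $\TC^\Sigma(\Gamma)=2$,
and~(\ref{sandwich}) gives $\TC^S(\Gamma)\in\{2,3\}$.

Proposition~\ref{three} settles the first case of the theorem. In the second case,
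Proposition~\ref{two} shows that $B(\Gamma,2)$ has the homotopy type of a graph. A
fibration with non-empty fibers over such a space has genus at most~$2$.
\end{proof}

\end{document}
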